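\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title[The Albano--Bove--Mughetti Theorem]{A Short Proof of the
Albano--Bove--Mughetti Theorem on the Treves Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albano, Bove and Mughetti disproved the sufficient part of the Treves
conjecture by computing the optimal Gevrey index $s_0>1$ of two sums of
squares in $\R^4$, locally for one and microlocally for the other. We
give a short proof of their theorem which treats both operators at
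once. Optimality follows by inserting one test function in a Rayleigh
quotient. Regularity follows from a linear recursion at fixed
frequency. Neither semiclassical spectral theory nor
pseudodifferential calculus is used.
\end{abstract}
\maketitle

\section{Introduction}

Consider the equation
\[
Pu=\sum_{j}X_j(x,D)^2u=f,
\]
where the $X_j$ are real analytic vector fields which, together with
their iterated brackets, span the tangent space at each point. By
H\"ormander's theorem of 1967, \cite{H67}, $u$ is smooth wherever $f$
is. The analogous statement for analytic functions is false, as the
examples of Baouendi and Goulaouic, \cite{BG}, and of Ole\u{\i}nik and
Radkevi\v{c}, \cite{OR}, showed in the early seventies. It does hold
when the characteristic variety is a symplectic manifold on which the
symbol vanishes exactly to second order, by the theorems of Treves,
\cite{T78}, and Tartakoff, \cite{Ta}. The optimal Gevrey index of the
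Ole\u{\i}nik--Radkevi\v{c} operator was found by Christ, \cite{C}; see
also Bove and Tartakoff, \cite{BT}.

To account for these results Treves divided the characteristic variety
into analytic strata. On each stratum the symplectic form has constant
rank, and the shortest nonvanishing Poisson bracket of the symbols of
the $X_j$ has constant length.

\begin{conjecture}[Treves, \cite{T99}]
Analytic hypoellipticity of $P$ is equivalent to all the strata being
symplectic.
\end{conjecture}

In 2016 Albano, Bove and Mughetti, \cite{ABM}, proved that symplectic
strata are not sufficient; see \cite{BM17} for a further example and
\cite{BM20} for a survey. They obtain a singular solution by separating
variables, which leads to a semiclassical double well problem. This
calls for eigenvalue asymptotics, the solution of an implicit equation
for the phase, uniform bounds on eigenfunctions and a lower bound for
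tunneling. For regularity they iterate the subelliptic estimate,
commuting fractional derivatives with cutoffs and keeping count of the
powers of the variables that appear. The latter scheme is also the one
used in \cite{Ch}.

The purpose of this paper is to prove the same theorem without these
tools. Two observations make this possible. First, a singular solution
only requires an \emph{upper} bound on a lowest eigenvalue, and a test
function provides one. The eigenfunction need not be evaluated at any
point, since its $L^2$ mass concentrates at the origin. Second, after a
Fourier transform in $(x_3,x_4)$ the fractional derivatives become
numbers. All the counting then reduces to the inequality
$X^\nu Y^{1-\nu}\le X+Y$, used once.

These devices have antecedents. The operators, the index $s_0$, the
scales of our test function and the exponential factor in our solution
come from \cite{ABM}, where it is also remarked that ground states
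would probably be easier to handle. Superpositions of this type go back
to \cite{OR}, \cite{C}. The use of a lowest Dirichlet eigenvalue, of the
concentration of its eigenfunction and of a Fourier series is taken
from the work of Morimoto, \cite{M}, and Hoshiro, \cite{Ho}, on the
$C^\infty$ hypoellipticity of infinitely degenerate operators. Deducing
regularity from estimates on the partial Fourier transform of the
operator is the idea of Grushin, \cite{G}, and is used for Gevrey
classes in \cite{C}. Our recursion imitates the classical one for
hypoelliptic operators with constant coefficients.

The paper is arranged as follows. Section 2 contains the statement.
Optimality is proved in Section 3 and regularity in Section 4. The
Appendix lists the textbook properties (W1)--(W4) of Gevrey wave front
sets that we use, and derives from them a routine lemma on cutoffs.

\section{Statement of the Result}

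Fix integers $1<r<p<q$ and let $D_j=-i\partial_j$. The operators of
\cite{ABM} are
\begin{align*}
P_1&=D_1^2+D_2^2+x_1^{2(r-1)}(D_3^2+D_4^2)
      +x_2^{2(p-1)}D_3^2+x_2^{2(q-1)}D_4^2,\\
P_2&=D_1^2+D_2^2+x_1^{2(r-1)}D_4^2
      +x_2^{2(p-1)}D_3^2+x_2^{2(q-1)}D_4^2 .
\end{align*}
Write $x'=(x_1,x_2)$, $x''=(x_3,x_4)$, split $\xi$ in the same way, and
put
\[
\Sigma_1=\{x'=\xi'=0,\ \xi''\ne0\},\qquad
\Sigma_{1,\pm}=\Sigma_1\cap\{\pm\xi_4>0\}.
\]
We denote by $G^s$ the Gevrey class of order $s\ge1$ and by $WF_s$ the
corresponding wave front set. An operator $P$ is $G^s$ hypoelliptic in
$\Omega$ if $Pu\in G^s(V)$ implies $u\in G^s(V)$, for all open
$V\subset\Omega$ and $u\in\mathscr D'(V)$. It is microlocally $G^s$
hypoelliptic at $\gamma=(x,\xi)$ if $\gamma\notin WF_s(Pu)$ implies
$\gamma\notin WF_s(u)$, for all distributions $u$ defined near $x$.

\begin{theorem}[Albano, Bove, Mughetti]\label{th}
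Let
\[
\frac1{s_0}=\frac1r+\frac{r-1}{r}\,\frac{p-1}{q-1}.
\]
\begin{itemize}
\item[i)] If $s\ge s_0$, then $P_1$ is $G^s$ hypoelliptic in $\R^4$. If
$1\le s<s_0$, it is not so in any neighborhood of the origin.
\item[ii)] If $s\ge s_0$, then $P_2$ is microlocally $G^s$ hypoelliptic
at every point of $\Sigma_{1,\pm}$. If $1\le s<s_0$, this fails on both
$\Sigma_{1,+}$ and $\Sigma_{1,-}$, namely at all their points with
$\xi_3=0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
In \cite{ABM} the optimality in \textup{ii)} is stated without
specifying the points. The condition $\xi_3=0$ cannot be dropped: we
also prove that at the other points of $\Sigma_{1,\pm}$ the operator
$P_2$ is microlocally $G^s$ hypoelliptic for every $s>1$.
\end{remark}

The manifold $\Sigma_1=\Char(P_1)$ is symplectic. The brackets of length
less than $r$ vanish on it, while $(r-1)!\,\xi_3$ and $(r-1)!\,\xi_4$
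are brackets of length $r$. So it is the only stratum of $P_1$.
Similarly $\Sigma_{1,\pm}$ are symplectic strata of $P_2$. Since
$s_0>1$, one recovers the conclusion of \cite{ABM}:

\begin{corollary}
Symplectic strata imply neither local nor microlocal analytic
hypoellipticity.
\end{corollary}

From now on $P$ is either $P_1$ or $P_2$, written as
\[
P=D_1^2+D_2^2+a_3(x')D_3^2+a_4(x')D_4^2 .
\]
It commutes with translations in $x''$, and
$\Char(P)\subset\{\xi'=0\}$. In both cases
\[
a_4=x_1^{2(r-1)}+x_2^{2(q-1)},\qquad
x_2^{2(p-1)}\le a_3\le x_2^{2(p-1)}+a_4 .
\]
Let $B$ be the open unit disc in $\R^2_{x'}$, on which $a_3,a_4\le1$,
and let $\|\cdot\|$ be the norm of $L^2(B)$. For
$\eta=(\eta_3,\eta_4)\in\R^2$ and $v\in H^1_0(B)$ we set
\[
\|v\|_\eta^2=\int_B\Big(|\nabla v|^2
   +(a_3\eta_3^2+a_4\eta_4^2)|v|^2\Big)\,dx'.
\]
Finally we abbreviate
\[
\nu=\frac{p-1}{q-1}\in(0,1),\qquad
\theta=\frac1{s_0}=\nu+\frac{1-\nu}{r}\in(0,1).
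\]
The letters $C$, $c$ denote positive constants that may change from
line to line.

\section{Proof of Theorem \ref{th}: Optimality}

By translation invariance, the negative statements in i) and ii) both
follow from the next result.

\begin{proposition}\label{pr:opt}
There is a solution of $Pu=0$ near the origin such that, for all
$1\le s<s_0$, the fiber of $WF_s(u)$ over the origin is
$\{(0,0,0,\xi_4):\xi_4\ne0\}$.
\end{proposition}

\begin{proof}
For $n=1,2,\dots$ define $z_n>0$ by
\begin{equation}\label{eq:ray}
z_n^2=\min_{0\ne w\in H^1_0(B)}
\frac{\int_B\big(|\nabla w|^2+n^2a_4|w|^2\big)\,dx'}
     {\int_B a_3|w|^2\,dx'} .
\end{equation}
Since $H_0^1(B)$ is compactly embedded in $L^2(B)$, the minimum is
attained at a real function $w_n$ with $\|w_n\|=1$. Its Euler equation
$-\Delta w_n+n^2a_4w_n=z_n^2a_3w_n$ says that
\begin{equation}\label{eq:null}
P\big(e^{z_nx_3}\cos(nx_4)\,w_n(x')\big)=0\quad\text{in }B\times\R^2 .
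\end{equation}

Fix $0\ne g\in C_0^\infty(B)$ and test \eqref{eq:ray} with
\[
w(x')=g(n^{1/r}x_1,n^{\mu}x_2),\qquad
\mu=\frac{r-1}{r(q-1)}<\frac1r .
\]
We have $\|\nabla w\|^2\le Cn^{2/r}\|w\|^2$, and $n^2a_4\le2n^{2/r}$ on
the support of $w$. The denominator is at least
$\|x_2^{p-1}w\|^2=c\,n^{-2\mu(p-1)}\|w\|^2$. As
$\frac1r+\mu(p-1)=\theta$, there is a constant $K$ such that
\begin{equation}\label{eq:z}
z_n\le Kn^\theta .
\end{equation}
Moreover \eqref{eq:ray} gives
$\int_Ba_4w_n^2\,dx'\le n^{-2}z_n^2\to0$. Since $a_4$ vanishes only at
the origin, it follows that
\begin{equation}\label{eq:conc}
\|w_n\|_{L^2(|x'|<\delta)}\to1\qquad\text{for every }\delta\in(0,1).
\end{equation}

Now set
\[
u(x)=\sum_{n\ge1}e^{z_nx_3-2Kn^\theta}\cos(nx_4)\,w_n(x').
\]
By \eqref{eq:z} the series converges in $L^2(B)$, uniformly for real
$x_4$ and complex $x_3$ with $|x_3|\le1$. By \eqref{eq:null}, $Pu=0$ in
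$B\times(-1,1)\times\R$.

For $1\le s<s_0$ let $T_s$ be the set of $t\in[0,2\pi]$ such that $u$
is not $G^s$ in any neighborhood of $(0,0,0,t)$. Suppose that $T_s$ is
empty. By compactness and periodicity there is then $\delta\in(0,1)$
such that $|D_4^ku|\le C^{k+1}k!^s$ for $|x'|,|x_3|<\delta$ and all
$x_4$, $k$. So the $n$-th Fourier coefficient of $u$ in $x_4$ is
$O(e^{-cn^{1/s}})$ there, whence
\[
e^{-3Kn^\theta}\|w_n\|_{L^2(|x'|<\delta)}\le Ce^{-cn^{1/s}} .
\]
This contradicts \eqref{eq:conc}, because $1/s>\theta$. Thus the $T_s$
are nonempty. They are compact and nested, so they have a common point.
After a translation in $x_4$, the fiber of $WF_s(u)$ over the origin is
nonempty for all $s<s_0$.

This fiber lies in $\{\xi'=0\}$ by (W2). To see that it lies in
$\{\xi_3=0\}$, note that by Cauchy's inequalities the $L^2$ norm of
$D_3^ku$ near the origin is at most $C^{k+1}k!$. With cutoffs
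$\varphi_N$ as in \eqref{eq:ehr}, Leibniz' formula gives
\[
|\xi_3|^N|\widehat{\varphi_Nu}(\xi)|
\le\|D_3^N(\varphi_Nu)\|_{L^1(\R^4)}\le C(CN)^N ,
\]
which excludes the directions with $\xi_3\ne0$. Finally $u$ is real, so
the fiber is symmetric under $\xi\mapsto-\xi$ and contains both
remaining rays.
\end{proof}

\section{Proof of Theorem \ref{th} (Cont'd): Regularity}

We write $\eta$ for $\xi''$. Fix a unit vector $\eta^0\in\R^2$ and
$s>1$, and assume that one of the following holds:
\begin{itemize}
\item[(a)] $\eta_4^0\ne0$ and $s\ge s_0$;
\item[(b)] $\eta_3^0\ne0$ and $P=P_1$;
\item[(c)] $\eta_3^0\ne0$ and $\eta_4^0\ne0$.
\end{itemize}

\begin{proposition}\label{pr:reg}
$P$ is microlocally $G^s$ hypoelliptic at the point $\gamma$ given by
$x=0$, $\xi=(0,\eta^0)$.
\end{proposition}

This gives all the remaining assertions. By translation invariance,
case (a) is the positive part of ii) and case (c) is Remark \ref{rem}.
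For $s\ge s_0$, cases (a) and (b) cover all of $\Char(P_1)$, so the
positive part of i) follows from (W1) and (W2).

The index $s_0$ enters only through the following inequality.

\begin{lemma}\label{le:key}
There are a closed conic neighborhood $\Gamma\subset\R^2$ of $\eta^0$
and a constant $C_0$ such that, for $\eta\in\Gamma$, $|\eta|\ge1$ and
$v\in H^1_0(B)$,
\begin{equation}\label{eq:key}
\|v\|\le2\|v\|_\eta,\qquad
\|\sqrt{a_j}\,v\|\le C_0|\eta|^{-1/s}\|v\|_\eta,\quad j=3,4.
\end{equation}
\end{lemma}

\begin{proof}
An integration by parts gives
\begin{equation}\label{eq:heis}
\|v\|^2=-2\re\langle x_1v,\partial_1v\rangle
\le2\|x_1v\|\,\|\partial_1v\|,
\end{equation}
which implies the first inequality. Choose $\Gamma$ so that
$|\eta_j|\ge c|\eta|$ on $\Gamma$ whenever $\eta^0_j\ne0$. In cases (b)
and (c) we have $|\eta|^2a_j\le C(a_3\eta_3^2+a_4\eta_4^2)$ on $B$,
using in case (b) that $a_4\le a_3$ there. This settles these two
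cases.

In case (a) put $\rho=|\eta_4|$. By \eqref{eq:heis} and the inequality
$t^2\le1+t^{2(r-1)}$ with $t=\rho^{1/r}x_1$,
\begin{align*}
\rho^{2/r}\|v\|^2
&\le\tfrac12\rho^{2/r}\|\rho^{1/r}x_1v\|^2+2\|\partial_1v\|^2\\
&\le\tfrac12\rho^{2/r}\|v\|^2+\tfrac12\rho^2\|x_1^{r-1}v\|^2
   +2\|\partial_1v\|^2 .
\end{align*}
Hence $\rho^{2/r}\|v\|^2\le4\|v\|_\eta^2$. By the definition of
$\theta$,
\[
\rho^{2\theta}x_2^{2(p-1)}
=\big(\rho^2x_2^{2(q-1)}\big)^{\nu}\big(\rho^{2/r}\big)^{1-\nu}
\le\rho^2a_4+\rho^{2/r},
\]
so that $\rho^{2\theta}\|x_2^{p-1}v\|^2\le5\|v\|^2_\eta$. Also
$\rho\|\sqrt{a_4}\,v\|\le\|v\|_\eta$. Since $a_3\le x_2^{2(p-1)}+a_4$,
$\rho\ge c|\eta|$ and $1/s\le\theta<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:reg}]
Let $u$ be a distribution near the origin with
$\gamma\notin WF_s(Pu)$. We may take $u$ compactly supported.

\medskip\noindent\textbf{Localization.}
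Choose an open neighborhood $V\subset B\times\R^2$ of the origin and a
closed conic neighborhood $F_1$ of $(0,\eta^0)$ such that $V\times F_1$
does not meet $WF_s(Pu)$. Let $F_2$ be the closure of the complement of
$F_1$, and write $u=g_1+g_2$ as in (W3). Then $\gamma\notin WF_s(g_2)$,
so $\gamma\notin WF_s(Pg_1)$ and it suffices to treat $g_1$. Over $V$
we have $WF_s(g_1)\subset\Char(P)$, by (W2). We replace $u$ by
$\psi g_1$, where $\psi\in G^s\cap C_0^\infty(V)$ equals $1$ near the
origin. Putting $f=Pu$, we now have
\[
u\in\mathscr E'(B\times\R^2),\qquad
WF_s(f)\subset WF_s(u)\subset\Char(P),\qquad\gamma\notin WF_s(f).
\]
In each of the cases (a)--(c), $\gamma$ is the only characteristic
point with $x''=0$ and $\eta=\eta^0$, and there is none with $\eta=0$.
Since $WF_s(f)$ is closed and $f$ has compact support, we can shrink
$\Gamma$ and find a closed disc $\omega$ centered at $x''=0$ such that
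\begin{equation}\label{eq:loc}
\begin{gathered}
WF_s(u)\subset\{\xi'=0\},\\
WF_s(f)\cap\{x''\in\omega,\ \xi\in\R^2\times\Gamma\}=\varnothing .
\end{gathered}
\end{equation}

Fix an integer $m\ge s$. Let $\varphi_N(x'')\in C_0^\infty(\omega)$ be
equal to $1$ in a fixed neighborhood of $0$ and satisfy \eqref{eq:ehr}
with $L=2m+1$. With $A$ the constant in \eqref{eq:ehr}, put
$\varphi_{N,\alpha}=(AN)^{-|\alpha|}D^\alpha\varphi_N$ for
$\alpha=(\alpha_3,\alpha_4)$. Let $u_\alpha$ and $f_\alpha$ be the
Fourier transforms in $x''$ of $\varphi_{N,\alpha}u$ and
$\varphi_{N,\alpha}f$, evaluated at $\eta$. We regard them as functions
of $x'$, with parameters $N$ and $\eta$. By Lemma \ref{le:cut}, which
merely translates \eqref{eq:loc} into estimates, $u_\alpha\in H^1_0(B)$
and
\begin{equation}\label{eq:apr}
\|u_\alpha\|_\eta\le C|\eta|^M,\qquad
\|f_\alpha\|\le C|\eta|\Big(\frac{CN^s}{|\eta|}\Big)^N
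\end{equation}
for $N\ge2$, $|\alpha|\le2mN$, $\eta\in\Gamma$, $|\eta|\ge1$. Here $C$
and the integer $M\ge1$ do not depend on $N$, $\alpha$, $\eta$.

\medskip\noindent\textbf{The recursion.}
Fix such $N$ and $\eta$. For a function $\varphi$ of $x''$ Leibniz'
formula gives
\[
P(\varphi u)=\varphi f+\sum_{j=3,4}
 a_j\big(2D_j(uD_j\varphi)-uD_j^2\varphi\big).
\]
Take $\varphi=\varphi_{N,\alpha}$ with $|\alpha|\le2mN-2$, and apply
the Fourier transform in $x''$. If $e_j$ is the multi-index of $D_j$,
we get
\begin{multline*}
(-\Delta+a_3\eta_3^2+a_4\eta_4^2)u_\alpha\\
=f_\alpha+\sum_{j=3,4}
 a_j\big(2AN\eta_ju_{\alpha+e_j}-(AN)^2u_{\alpha+2e_j}\big).
\end{multline*}
Take the scalar product with $u_\alpha$. The left side gives
$\|u_\alpha\|_\eta^2$. On the right we put one factor $\sqrt{a_j}$ on
each side of the product, and use \eqref{eq:key} together with
$\|\eta_j\sqrt{a_j}\,u_\alpha\|\le\|u_\alpha\|_\eta$. With
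$\varepsilon=C_0AN|\eta|^{-1/s}$, the result is
\[
\|u_\alpha\|_\eta\le2\|f_\alpha\|+\sum_{j=3,4}
\big(2\varepsilon\|u_{\alpha+e_j}\|_\eta
     +\varepsilon^2\|u_{\alpha+2e_j}\|_\eta\big).
\]
Set $U_k=\max_{|\alpha|\le2k}\|u_\alpha\|_\eta$ and
$R=\max_{|\alpha|\le2mN}\|f_\alpha\|$. If $12\varepsilon\le1$, then
\[
U_k\le2R+6\varepsilon\,U_{k+1},\qquad0\le k<mN .
\]
Since $6\varepsilon\le\frac12$ and $m\ge s$, iteration yields
\[
U_0\le4R+(12\varepsilon)^{sN}U_{mN}.
\]
This also holds if $12\varepsilon>1$, because $U_0\le U_{mN}$. Now
$(12\varepsilon)^{s}=CN^s/|\eta|$, so \eqref{eq:apr} gives, for all
$\xi'$,
\[
|\widehat{\varphi_Nu}(\xi',\eta)|\le\sqrt\pi\,\|u_0\|\le2\sqrt\pi\,U_0
\le C|\eta|^M\Big(\frac{CN^s}{|\eta|}\Big)^N .
\]
Hence the sequence $\varphi_{N+M}u$, which is bounded in $\mathscr E'$,
satisfies \eqref{eq:wf} in the cone
$\{\eta\in\Gamma,\ |\xi'|\le|\eta|\}$. (For $|\eta|<1$ its boundedness
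suffices.) This cone is a neighborhood of $(0,\eta^0)$, so
$\gamma\notin WF_s(u)$.
\end{proof}

The proof of Theorem \ref{th} is complete.

\appendix
\section{Gevrey Wave Front Sets and Cutoffs}

We recall the standard facts used above; all references are to
\cite{H}. Let $s\ge1$. By Definition 8.4.3, $(x^0,\xi^0)\notin WF_s(u)$
means that there is a bounded sequence $v_N$ in $\mathscr E'$, equal to
$u$ in a fixed neighborhood of $x^0$, such that
\begin{equation}\label{eq:wf}
|\widehat{v_N}(\xi)|\le C\big(CN^s/|\xi|\big)^N,\qquad N=1,2,\dots,
\end{equation}
in a fixed conic neighborhood of $\xi^0$.

Given a compact set, a neighborhood of it and an integer $L$, there are
Ehrenpreis cutoffs $\varphi_N\in C_0^\infty$, equal to $1$ on the set
and supported in the neighborhood, such that
\begin{equation}\label{eq:ehr}
|D^{\alpha+\beta}\varphi_N|\le C_\beta(AN)^{|\alpha|}
\qquad\text{for }|\alpha|\le LN\text{ and all }\beta,
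\end{equation}
with $A$ and $C_\beta$ independent of $N$ (Theorem 1.4.2, followed by
convolution with a fixed mollifier). Furthermore:

\begin{itemize}
\item[(W1)] $WF_s(u)$ is closed and conic, and contains $WF(u)$. Its
fiber over $x$ is empty if and only if $u$ is $G^s$ near $x$.
Differential operators with $G^s$ coefficients do not enlarge it
(Section 8.4).
\item[(W2)] If $P$ has analytic coefficients, then
$WF_s(u)\subset\Char(P)\cup WF_s(Pu)$ (Theorem 8.6.1).
\item[(W3)] If the closed cones $F_1$, $F_2$ cover $\R^n\setminus\{0\}$,
every $u\in\mathscr S'(\R^n)$ can be written $u=g_1+g_2$ with
$g_j\in\mathscr S'$ and $WF_s(g_j)\subset WF_s(u)\cap(\R^n\times F_j)$
(Corollary 8.4.13).
\item[(W4)] Let $Q$ be compact, $F$ a closed cone, and
$WF_s(u)\cap(Q\times F)=\varnothing$. If $\chi_N\in C_0^\infty(Q)$ is
any sequence obeying the bounds \eqref{eq:ehr} with $L=1$, then
$v_N=\chi_Nu$ satisfies \eqref{eq:wf} in $F$ (Lemma 8.4.4).
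\end{itemize}

The following lemma does not involve the equation $Pu=f$.

\begin{lemma}\label{le:cut}
If $u,f\in\mathscr E'(B\times\R^2)$ satisfy \eqref{eq:loc}, then
$u_\alpha\in H^1_0(B)$ and \eqref{eq:apr} holds.
\end{lemma}

\begin{proof}
The function $\hat u$ is polynomially bounded. It decreases rapidly in
the cone $|\xi'|\ge|\eta|$, since $u$ has compact support and
$WF(u)\subset\{\xi'=0\}$. So for some integer $M\ge1$
\[
|\hat u(\xi',\eta)|\le C(1+|\xi'|)^{-3}(1+|\eta|)^{M-1}.
\]
The functions $\varphi_{N,\alpha}$, $|\alpha|\le2mN$, form a bounded
set in $C_0^\infty(\omega)$. Convolution in $\eta$ with their Fourier
transforms therefore preserves this bound, with a uniform constant. By
Plancherel's theorem $\|u_\alpha\|_{H^1}\le C|\eta|^{M-1}$ for
$|\eta|\ge1$. As $u_\alpha$ has compact support in $B$, this proves the
assertions on $u_\alpha$.

Let $F=\R^2\times\Gamma$. For each $N$ choose $\alpha_N$, among the
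indices with $|\alpha|\le2mN$, so as to maximize
$\sup_{\xi\in F}|\xi|^N|\widehat{\varphi_{N,\alpha}f}(\xi)|$. The
sequence $\varphi_{N,\alpha_N}$ obeys \eqref{eq:ehr} with $L=1$. We
make its support compact by multiplying it by Ehrenpreis cutoffs in
$x'$ equal to $1$ on $\overline B$, which does not change its product
with $f$. Then (W4) gives
\[
|\widehat{\varphi_{N,\alpha}f}(\xi)|\le C\big(CN^s/|\xi|\big)^N,
\qquad\xi\in F,
\]
for $\alpha=\alpha_N$, and hence for all $|\alpha|\le2mN$. Since
$\int_{\R^2}|\xi|^{-2N}d\xi'\le\pi|\eta|^{2-2N}$ for $N\ge2$,
Plancherel's theorem gives the bound on $f_\alpha$.
\end{proof}

\end{document}
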